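\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{tipa}
\usepackage{bbm}

\newcommand{\shape}{\mathord{\textup{\textesh}}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\g}{\mathbbm{g}}
\newcommand{\uc}[1]{\overset{\infty}{#1}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\Type}{\mathbf{Type}}
\newcommand{\Disc}{\mathbf{Disc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dsum}[1]{({#1}) \times}
\newcommand{\dprod}[1]{({#1}) \to}
\newcommand{\hquot}{\mathbin{/\mkern-6mu/}}

\newtheorem{thm}{Theorem}[subsection]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{axiom}{Axiom}

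\title{Modal Fracture from Four Naturality Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of Myers's modal fracture theorem, which
places every crisp higher group of cohesive homotopy type theory at the center of
an unstable differential cohomology hexagon. Both the universal $\infty$-cover of
the group and the map to its infinitesimal remainder are fibers of maps into
discrete types. It follows that their four naturality squares are pullbacks, and
every fiber sequence of the hexagon is a rectangle in the resulting grid. We then
find the shape of the infinitesimal remainder by a fiberwise calculation. The
proof uses only the basic properties of the two modalities, and does not need the
theory of modal fibrations.
\end{abstract}

\tableofcontents

\section{Introduction}

A class in ordinary differential cohomology has an underlying integral class and a
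curvature form, and the two agree in real cohomology. Simons and Sullivan
\cite{SimonsSullivan} showed that the hexagon of exact sequences recording this
relationship characterizes the theory. Bunke, Nikolaus, and V\"olkl \cite{BNV}
found such a hexagon around every sheaf of spectra on manifolds, and Schreiber
\cite{Schreiber} derived it for spectrum objects in any cohesive $\infty$-topos
from the counit $\eps : \flat X \to X$ and the unit $\eta : X \to \shape X$. See
\cite[\S 6]{ADH} for an account in terms of stable recollements.

Myers \cite{Fracture} removed the assumption of stability. Working in Shulman's
cohesive homotopy type theory \cite{Shulman}, he associates to a crisp higher group
$G$ a \emph{universal $\infty$-cover} $\pi : \uc{G} \to G$ and an
\emph{infinitesimal remainder} $\theta : G \to \g$, and proves that they fit into a
hexagon of pullback squares and fiber sequences. His proof treats the parts of the
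hexagon separately. The right square comes from the ``good fibrations'' criterion
of \cite[Theorem 6.1]{Good}. The top sequence comes from comparing infinitesimal
remainders along an exact sequence of higher groups. The bottom sequence and the
shape of $\g$ come from applying $\flat$ and $\shape$ to long fiber sequences, which
calls on the theory of modal fibrations and on the theorem that $\shape$ preserves
the connectivity of crisp types \cite[Theorems 1.2 and 8.6]{Good}.

In this paper, we will obtain the whole hexagon from a single diagram. Apply the
transformations $\eps$ and $\eta$ to the two maps $\pi$ and $\theta$:
\begin{equation}\label{eqn:grid}
\begin{tikzcd}
\flat\uc{G} \ar[r, "\flat\pi"] \ar[d, "\eps"'] &
\flat G \ar[r, "\flat\theta"] \ar[d, "\eps"] &
\flat\g \ar[d, "\eps"] \\
\uc{G} \ar[r, "\pi"] \ar[d, "\eta"'] &
G \ar[r, "\theta"] \ar[d, "\eta"] &
\g \ar[d, "\eta"] \\
\shape\uc{G} \ar[r, "\shape\pi"'] &
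\shape G \ar[r, "\shape\theta"'] &
\shape\g
\end{tikzcd}
\end{equation}
The map $\pi$ is the fiber of $G \to \shape G$, and $\theta$ is the fiber of
$\g \to \flat\B G$. Both $\shape G$ and $\flat\B G$ are discrete, and for this one
reason all four squares are pullbacks. The corners $\shape\uc{G}$ and $\flat\g$ are
contractible, and the other seven entries are the six vertices and the center of
the hexagon. Its six fiber sequences are the six proper rectangles that contain a
contractible corner. The remaining assertion of the theorem,
$\shape\g = \flat\B\uc{G}$, follows by writing both sides as the same pair type over
$\flat\B G$.

We will prove every lemma that we need beyond the basic facts listed in
Section~\ref{sec:background}, but the lemmas themselves have precedents.
Lemma~\ref{lem:shape.sum} is a standard property of modalities \cite[\S 1]{RSS}.
The first part of Lemma~\ref{lem:flat.sum} is \cite[Lemma 6.8]{Shulman}. Its second
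part, its use for the left square, and the contractibility of $\flat\g$ all appear
in \cite{Fracture}. The statement about $\shape$ in Lemma~\ref{lem:fibers} is a case
of Cherubini and Rijke's \cite[Proposition 5.1]{Descent}; for an external relative,
see \cite[Proposition 3.3.8]{SatiSchreiber}. Lemma~\ref{lem:paths} is a special case
of the good fibrations criterion, and our direct proof rests on Myers's idea of
classifying a family by a map into a discrete type \cite[\S\S 5--6]{Good}. That lemma
plays no part in Diagram~\eqref{eqn:grid}. What we add is the observation that $\pi$
and $\theta$ fall under the same elementary lemma, the resulting derivation of the
hexagon from Diagram~\eqref{eqn:grid}, and the fiberwise calculation of $\shape\g$.

\subsection{Crisp type theory and the shape modality}\label{sec:background}

Our setting is that of \cite[\S 2]{Fracture}: homotopy type theory \cite{HoTT} with
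crisp variables $x :: X$, the comodality $\flat$, and a modality $\shape$. As there,
we suppress universe levels and write $\dsum{x : A} P(x)$ and $\dprod{x : A} P(x)$
for pair and function types. We put $\fib_f(y) :\equiv \dsum{x : X} (f(x) = y)$.
``Contractible'' means equivalent to the unit type $\ast$. A \emph{fiber sequence} is
a pullback square with $\ast$ in one of its two side corners, and a longer sequence
is a fiber sequence if any three consecutive terms form one.

The $\shape$-modal types are called \emph{discrete}. A map $f : A \to A'$ into a
discrete type is a \emph{unit} if precomposition $(A' \to Z) \to (A \to Z)$ is an
equivalence for every discrete $Z$. A unit agrees with $\eta : A \to \shape A$ up to a
unique equivalence $A' \simeq \shape A$. We will use the following properties, which
hold for any modality \cite[\S 1]{RSS}.
\begin{itemize}
\item Contractible types are discrete. Discrete types are closed under identity
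  types and pair types, and a function type with discrete values is discrete. In
  particular, the type of equivalences between two discrete types is discrete.
\item If $f : A \to A'$ is a unit and $Z$ is a family of discrete types over $A'$,
  then precomposition
  $\big(\dprod{a' : A'} Z(a')\big) \to \big(\dprod{a : A} Z(fa)\big)$ is an
  equivalence.
\end{itemize}

For a crisp type $A$, each crisp $x :: A$ gives an element $x^\flat : \flat A$, and
\emph{$\flat$-induction} lets us assume that any $u : \flat A$ has this form. The
counit is defined by $\eps(x^\flat) :\equiv x$. We will use two further properties
from \cite[\S\S 4--6]{Shulman}.
\begin{itemize}
\item $\flat$ acts functorially on crisp maps and crisp homotopies, with
  $\flat f(x^\flat) :\equiv f(x)^\flat$, and $\eps$ is natural. In particular,
  $\flat$ preserves crisp equivalences.
\item The counit $\eps : \flat\flat A \to \flat A$ is an equivalence.
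\end{itemize}
The two modalities are linked by the one axiom of \cite[\S 2]{Fracture}.

\begin{axiom}[Unity of Opposites]\label{ax:unity}
A crisp type $A$ is discrete if and only if $\eps : \flat A \to A$ is an equivalence.
\end{axiom}

Thus $\flat A$ is always discrete, and it is contractible when $A$ is.

\section{The Modal Fracture Hexagon}

Throughout this section, $G$ is a crisp higher group \cite{BvDR}. This means that we
are given a crisp $0$-connected type $\B G$ with a crisp point $\pt$, and that
$G :\equiv (\pt = \pt)$, pointed at $\refl$.

\subsection{Preliminaries}

We begin by computing each modality on a pair type.

\begin{lem}\label{lem:shape.sum}
Let $f : A \to A'$ be a unit, let $P$ be a family over $A$, and let $P'$ be a family
of discrete types over $A'$. If $g_a : P(a) \to P'(fa)$ is a unit for each $a : A$,
then
\[
(a, p) \mapsto (fa,\, g_a p) \;:\;
\big(\dsum{a : A} P(a)\big) \to \big(\dsum{a' : A'} P'(a')\big)
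\]
is a unit.
\end{lem}
\begin{proof}
The codomain is discrete. On maps into a discrete type $Z$, precomposition is, after
currying, the composite
\[
\big(\dprod{a' : A'} (P'(a') \to Z)\big) \longrightarrow
\big(\dprod{a : A} (P'(fa) \to Z)\big) \longrightarrow
\big(\dprod{a : A} (P(a) \to Z)\big).
\]
The first map is an equivalence because $f$ is a unit, and the second because each
$g_a$ is.
\end{proof}

\begin{lem}\label{lem:flat.sum}
Let $P :: A \to \Type$ be a crisp family over a crisp type, and define a family
$P_\flat$ over $\flat A$ by $P_\flat(x^\flat) :\equiv \flat(P(x))$.
\begin{enumerate}
\item The map $(x, p)^\flat \mapsto (x^\flat, p^\flat)$ is an equivalence
  $\flat\big(\dsum{x : A} P(x)\big) \simeq \dsum{u : \flat A} P_\flat(u)$.
\item If every $P(x)$ is discrete, then $(x, p)^\flat \mapsto (x^\flat, p)$ is an
  equivalence
  \[
  \flat\big(\dsum{x : A} P(x)\big) \simeq \dsum{u : \flat A} P(\eps u).
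  \]
  That is, the $\flat$-naturality square of the projection to $A$ is a pullback.
\end{enumerate}
\end{lem}
\begin{proof}
For the first part, two $\flat$-inductions define
$(x^\flat, p^\flat) \mapsto (x, p)^\flat$, and $\flat$-induction reduces both round
trips to reflexivity. For the second, compose with the fiberwise map
$P_\flat(u) \to P(\eps u)$ which at $u \equiv x^\flat$ is the counit of $P(x)$. This
is an equivalence for every $u$, by $\flat$-induction and Axiom~\ref{ax:unity}.
\end{proof}

The next lemma will supply all four squares of Diagram~\eqref{eqn:grid}.

\begin{lem}\label{lem:fibers}
Let $c :: Y \to D$ be a crisp map into a discrete type, and let $d :: D$. Then the
$\flat$-naturality square and the $\shape$-naturality square of the projection
$\fib_c(d) \to Y$ are both pullbacks. Moreover,
$\shape\fib_c(d) \simeq \fib_{c'}(d)$, where $c' : \shape Y \to D$ is the extension of
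$c$.
\end{lem}
\begin{proof}
The types $c(y) = d$ are discrete, so the claim about $\flat$ is
Lemma~\ref{lem:flat.sum}(2). The identifications $c'(\eta y) = c(y)$ give
equivalences $(c(y) = d) \simeq (c'(\eta y) = d)$, and hence a pullback square
\[
\begin{tikzcd}
\fib_c(d) \ar[r] \ar[d] & \fib_{c'}(d) \ar[d] \\
Y \ar[r, "\eta"'] & \shape Y.
\end{tikzcd}
\]
Its top map is a unit by Lemma~\ref{lem:shape.sum}, so it is the $\shape$-naturality
square.
\end{proof}

\subsection{The Universal $\infty$-Cover}

A map is called an \emph{$\infty$-cover} when its $\shape$-naturality square is a
pullback.

\begin{defn}
The \emph{universal $\infty$-cover} $\pi : \uc{G} \to G$ is the fiber of
$\eta : G \to \shape G$ over $\eta(\refl)$.
\end{defn}

\begin{prop}\label{prop:pi}
Both naturality squares of $\pi$ are pullbacks, and $\shape\uc{G}$ is contractible.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:fibers} to $c :\equiv \eta$. Its extension $c'$ is the identity
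of $\shape G$, whose fibers are contractible.
\end{proof}

To deloop $\uc{G}$ we need one more lemma. It is the only step of the proof that uses
the connectedness of $\B G$.

\begin{lem}\label{lem:paths}
For every $x : \B G$, the map $\ap_\eta : (x = \pt) \to (\eta x = \eta\,\pt)$ is a
unit.
\end{lem}
\begin{proof}
Let $\Disc$ be the universe of discrete types, and define $P : \B G \to \Disc$ by
$P(x) :\equiv \shape(x = \pt)$. By univalence, the identity types of $\Disc$ are
discrete. Since $P(\pt)$ is crisp, Lemma~\ref{lem:flat.sum}(2) computes the fiber of
$\eps : \flat\Disc \to \Disc$ over it:
\[
\dsum{u : \flat\Disc} (\eps u = P(\pt))
\;\simeq\; \flat\big(\dsum{X : \Disc} (X = P(\pt))\big)
\;\simeq\; \ast.
\]
Being contractible is a proposition and $\B G$ is $0$-connected, so the fiber over
every $P(x)$ is contractible. Therefore $P$ lifts to $\flat\Disc$. This type is
discrete, so the lift extends to $\shape\B G$. Composing with $\eps$, we obtain
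$Q : \shape\B G \to \Disc$ with $Q(\eta x) = P(x)$ for all $x$, and hence units
$g_x : (x = \pt) \to Q(\eta x)$.

By Lemma~\ref{lem:shape.sum}, the type $\dsum{z : \shape\B G} Q(z)$ is the shape of
$\dsum{x : \B G} (x = \pt)$, and so it is contractible. Define
$e_z : (z = \eta\,\pt) \to Q(z)$ by path induction, sending $\refl$ to
$g_{\pt}(\refl)$. The total map of $e$ is a map between contractible types, so each
$e_z$ is an equivalence. Finally, $e_{\eta x} \circ \ap_\eta = g_x$ by path induction.
Since $g_x$ is a unit, so is $\ap_\eta$.
\end{proof}

\begin{defn}\label{defn:delooping}
Following \cite[\S 2.2]{Fracture}, we let $\B\pi : \B\uc{G} \to \B G$ be the fiber of
$\eta : \B G \to \shape\B G$:
\[
\B\uc{G} :\equiv \dsum{x : \B G} (\eta x = \eta\,\pt), \qquad
\text{pointed at } (\pt, \refl).
\]
\end{defn}

Taking loops commutes with taking fibers, so $\Omega\B\uc{G}$ is the fiber of
$\ap_\eta : G \to \Omega\shape\B G$. This map is a unit by Lemma~\ref{lem:paths}.
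Therefore $\Omega\B\uc{G} \simeq \uc{G}$, and $\B\pi$ deloops $\pi$.

\subsection{The Infinitesimal Remainder}

\begin{defn}
The \emph{infinitesimal remainder} of $G$ is the fiber of
$\eps : \flat\B G \to \B G$,
\[
\g :\equiv \dsum{u : \flat\B G} (\eps u = \pt),
\]
together with the map $\theta : G \to \g$ given by $\theta(g) :\equiv (\pt^\flat, g)$.
It is pointed at $\theta(\refl)$.
\end{defn}

The type $\flat\B G$ is $0$-connected with loop space $\flat G$
\cite[Theorem 6.1 and Corollary 6.7]{Shulman}. So the family
$u \mapsto (\eps u = \pt)$ is an action of $\flat G$ on $G$, and $\g$ is by
definition the homotopy quotient $G \hquot \flat G$. We will not need this
description.

\begin{prop}\label{prop:theta}
Both naturality squares of $\theta$ are pullbacks, and $\flat\g$ is contractible.
\end{prop}
\begin{proof}
The crisp equivalence $g \mapsto (\theta(g), \refl)$ identifies $\theta$ with the
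fiber of $\fst : \g \to \flat\B G$ over $\pt^\flat$. Since $\flat\B G$ is discrete,
the first claim follows from Lemma~\ref{lem:fibers}.

For the second, put $T(x) :\equiv (x = \pt)$. Then
\[
\flat\g
\;\simeq\; \dsum{w : \flat\flat\B G} (T \circ \eps)_\flat(w)
\;\simeq\; \dsum{u : \flat\B G} T_\flat(u)
\;\simeq\; \flat\big(\dsum{x : \B G} T(x)\big)
\;\simeq\; \ast.
\]
The first and third steps are Lemma~\ref{lem:flat.sum}(1). The second reindexes along
$x^\flat \mapsto (x^\flat)^\flat$, which is an equivalence because it is a section of
$\eps : \flat\flat\B G \to \flat\B G$. The two families then agree by
$\flat$-induction, both being $\flat(x = \pt)$ at $u \equiv x^\flat$.
\end{proof}

We now compute the shape of $\g$, along with the two fiber sequences that will join
one hexagon to the next.

\begin{prop}\label{prop:shape.g}
There is an equivalence $\shape\g \simeq \flat\B\uc{G}$, under which
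\[
\g \xrightarrow{\;\eta\;} \flat\B\uc{G} \xrightarrow{\;\eps\;} \B\uc{G}
\qquad\text{and}\qquad
\shape G \xrightarrow{\;\shape\theta\;} \flat\B\uc{G}
\xrightarrow{\;\flat\B\pi\;} \flat\B G
\]
are fiber sequences.
\end{prop}
\begin{proof}
Let $H :\equiv \dsum{u : \flat\B G} (\eta(\eps u) = \eta\,\pt)$. By
Lemma~\ref{lem:flat.sum}(2), we have $\flat\B\uc{G} \simeq H$. By
Lemma~\ref{lem:paths}, and Lemma~\ref{lem:shape.sum} with $f$ the identity of
$\flat\B G$, the map $\sigma(u, p) :\equiv (u, \ap_\eta\, p)$ is a unit $\g \to H$.
Thus
\[
\shape\g \simeq H \simeq \flat\B\uc{G}.
\]

For the fiber sequences, regard $\ap_\eta$ as a fiberwise map over $\B G$, and
restrict it first along $\eps$ and then along $\pt^\flat$. This gives a diagram of
pullback squares:
\[
\begin{tikzcd}
G \ar[r, "\theta"] \ar[d, "\ap_\eta"'] &
\g \ar[r] \ar[d, "\sigma"] &
\dsum{x : \B G} (x = \pt) \ar[d] \\
\Omega\shape\B G \ar[r] \ar[d] &
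H \ar[r] \ar[d] &
\B\uc{G} \ar[d, "\B\pi"] \\
\ast \ar[r, "\pt^\flat"'] &
\flat\B G \ar[r, "\eps"'] &
\B G.
\end{tikzcd}
\]
The lower right square is the $\flat$-naturality square of $\B\pi$, by
Lemma~\ref{lem:flat.sum}(2). The upper left square is the $\shape$-naturality square
of $\theta$, since its vertical maps are units. The upper right entry is
contractible, so the other two squares are the required fiber sequences.
\end{proof}

\subsection{Assembling the Hexagon}

We can now prove the main theorem of \cite[\S 2.4]{Fracture}. Recall that $G$ is
\emph{$k$-commutative} if we are given a crisp pointed $k$-connected type
$\B^{k+1}G$ with $\B G = \Omega^k\B^{k+1}G$. In that case we write
$\B^jG :\equiv \Omega^{k+1-j}\B^{k+1}G$.

\begin{thm}[Myers]\label{thm:main}
Let $G$ be a crisp higher group, with universal $\infty$-cover $\pi : \uc{G} \to G$
and infinitesimal remainder $\theta : G \to \g$. In the commutative diagram
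\[
\begin{tikzcd}
& \uc{G} \ar[dr, "\pi"] \ar[rr] & & \g \ar[dr, "\eta"] & \\
\flat\uc{G} \ar[ur, "\eps"] \ar[dr, "\flat\pi"'] & &
G \ar[ur, "\theta"] \ar[dr, "\eta"'] & & \shape\g \\
& \flat G \ar[ur, "\eps"'] \ar[rr] & & \shape G \ar[ur, "\shape\theta"'] &
\end{tikzcd}
\]
the following hold.
\begin{enumerate}
\item The diagonals $\uc{G} \to G \to \shape G$ and $\flat G \to G \to \g$ are fiber
  sequences.
\item The top row $\flat\uc{G} \to \uc{G} \to \g \to \shape\g$ and the bottom row
  $\flat\uc{G} \to \flat G \to \shape G \to \shape\g$ are fiber sequences.
\item The left and right squares are pullbacks.
\item The type $\shape\g$ deloops $\flat\uc{G}$, and $\shape\g = \flat\B\uc{G}$.
\item If $G$ is $k$-commutative with $k \geq 1$, the hexagon continues to $\B^kG$.
  That is, each of $G, \B G, \ldots, \B^kG$ has such a hexagon, the right vertex of
  each is the left vertex of the next, and the top rows and the bottom rows join
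  into two long fiber sequences.
\end{enumerate}
\end{thm}
\begin{proof}
By Propositions~\ref{prop:pi} and~\ref{prop:theta}, all four squares of
Diagram~\eqref{eqn:grid} are pullbacks, and the corners $\shape\uc{G}$ and $\flat\g$
are contractible. Its upper left and lower right squares are the two squares of the
hexagon, which proves (3). By pasting, every rectangle of
Diagram~\eqref{eqn:grid} is a pullback. We read off (1) and (2):
\[
\begin{array}{ll@{\qquad\quad}ll}
\text{lower left square:} & \uc{G} \to G \to \shape G, &
\text{upper right square:} & \flat G \to G \to \g, \\[2pt]
\text{upper two squares:} & \flat\uc{G} \to \uc{G} \to \g, &
\text{lower two squares:} & \uc{G} \to \g \to \shape\g, \\[2pt]
\text{left two squares:} & \flat\uc{G} \to \flat G \to \shape G, &
\text{right two squares:} & \flat G \to \shape G \to \shape\g.
\end{array}
\]
The outer square gives $\flat\uc{G} \simeq \Omega\shape\g$. The rest of (4) is
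Proposition~\ref{prop:shape.g}, together with univalence.

For (5), each $\B^jG$ with $0 \leq j \leq k$ is a crisp higher group with delooping
$\B^{j+1}G$, so (1)--(4) apply to it. When $j < k$, the delooping of its universal
$\infty$-cover in Definition~\ref{defn:delooping} is by definition the universal
$\infty$-cover of $\B^{j+1}G$. So (4) identifies the right vertex of its hexagon with
the left vertex of the next one. At that vertex, the joined rows are the two fiber
sequences of Proposition~\ref{prop:shape.g}.
\end{proof}

\begin{rmk}
The delooping $\B\uc{G}$ is $0$-connected exactly when $\eta : G \to \shape G$ is
surjective. Indeed, each of its points is merely of the form $(\pt, s)$, and an
identification of $(\pt, s)$ with the base point amounts to a preimage of $s$ under
the unit $\ap_\eta$. If all propositions are discrete, then every unit is surjective,
because the proposition $\lVert\fib_\eta(z)\rVert$ holds whenever $z$ is of the form
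$\eta x$. This is the case in real and in smooth cohesion, where $\shape$ is
nullification at the pointed type $\mathbb{R}$.

Connectedness cannot be added to the theorem under Axiom~\ref{ax:unity} alone. In the
$\infty$-topos of maps of spaces $X_1 \to X_0$, the object $\flat X$ is constant at
$X_1$ and $\shape X$ is constant at $X_0$. The group $G = (0 \to \mathbb{Z})$ has
trivial $\flat G$, and so $\shape\g = \shape G = \mathbb{Z}$ is not connected.
\end{rmk}

\end{document}
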